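\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pee}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Xn}{{X^{[n]}}}
\newcommand{\bn}{\mathbf n}
\newcommand{\sd}{\mathsf d}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\res}{\mathrm{res}}
\numberwithin{equation}{section}

\begin{document}
\title[Gromov-Witten invariants of Hilbert schemes]
{A sharp vanishing theorem for the Gromov-Witten invariants of Hilbert schemes of points on surfaces with $p_g>0$}
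\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective surface with $p_g>0$, and let $n\ge2$. We determine the monoid generated by the curve classes of the Hilbert scheme $\Xn$ which carry a non-zero Gromov-Witten invariant of some genus. The surface may be irregular or non-minimal, and nothing is assumed about its canonical divisors. This gives a sharp form of the vanishing theorem of Hu, Li and Qin. For surfaces of general type we compute invariants of the generators which involve the canonical class. When $n$ is large, we obtain Catalan numbers in genus $0$. When $n$ is small, such generators exist only for non-minimal surfaces, and they first appear in genus $K_0^2+1$, where $K_0$ is the canonical class of the minimal model.
\end{abstract}

\maketitle

\section{\bf Introduction}

A holomorphic two-form forces many Gromov-Witten invariants to vanish. For surfaces, this was exploited by Lee and Parker \cite{Lee, LP} using almost complex structures, and by Kiem and J.~Li \cite{KL} using cosections. Hu, Li and Qin \cite{HLQ} applied cosections to the Hilbert scheme $\Xn$ of a simply connected surface with an irreducible canonical divisor. They showed that its invariants vanish outside the classes $d_0\beta_{K_X}-d\beta_n$ with $d_0\in\Q_{\ge0}$ and $d\in\Z$. For a reducible canonical divisor, the same method leaves all the non-negative combinations of its components \cite[Theorem 13.6]{Qin}. Neither statement restricts $d$. The multiples of $\beta_n$ have been studied in \cite{LQ, LL, Nes}. Oberdieck and Pixton \cite{OP} found the quantum multiplication by divisors when $X$ is an elliptic surface with a section and $p_g>0$.

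The purpose of this paper is to find the smallest monoid of curve classes outside which all the invariants vanish. Throughout, $X$ is a smooth complex projective surface with $p_g>0$, and $n\ge2$. For $\alpha\in H^2(X,\Q)$, let $D_\alpha\in H^2(\Xn,\Q)$ be the class induced by $\sum_i{\rm pr}_i^*\alpha$ through the Hilbert-Chow morphism. The {\it type} of $\beta\in H_2(\Xn,\Z)$ is the pair $(\gamma,d)\in H_2(X,\Q)\oplus\Z$ given by
\begin{equation}\label{type}
\gamma\cdot\alpha=\beta\cdot D_\alpha,\qquad d=-\beta\cdot c_1(\cO_X^{[n]}).
\end{equation}
In keeping with \cite{HLQ}, we write this pair as $\beta_\gamma-d\beta_n$. If $b_1(X)=0$, the type is just the rational homology class. An invariant indexed by a type means the sum over the integral classes of that type.

Let $X_0$ be the minimal model of $X$, and let $E_1,\ldots,E_s$ be the total transforms of the exceptional curves of $X\to X_0$. Let $K_0$ be the pull-back of $K_{X_0}$, and put $c=K_0^2$. Define a set $\mathcal C$ of classes on $X$, consisting of $E_1,\ldots,E_s$ together with
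\begin{itemize}
\item $K_0$, if $X$ is of general type;
\item the fiber $F$ and the reductions $F_i$ of the multiple fibers of $X_0$, if $X_0$ is properly elliptic.
\end{itemize}
In the remaining case, $X_0$ is a K3 or abelian surface and nothing is added. The arithmetic genus $g_C$ of $C\in\mathcal C$ is $0$, $c+1$ or $1$. For $k\in\N=\Z_{\ge0}$ and $\bn=(n_1,\ldots,n_s)\in\N^s$, put $|\bn|=\sum n_j$ and
$$
\ell_k(C)=\beta_C-(k+g_C-1)\beta_n,\qquad
\varepsilon_\bn=\beta_{K_0}+2c\sum_{j=1}^s n_j\,\ell_{n_j}(E_j).
$$

\begin{theorem}\label{Main}
Let $\cS$ be the monoid generated by the following types:
\begin{enumerate}
\item[(a)] $\beta_n$, unless $X$ is a K3 or abelian surface;
\item[(b)] $\ell_n(C)$, where $C\in\mathcal C$ and $g_C\le2n-2$;
\item[(c)] $\varepsilon_\bn$ with $|\bn|=n-1$, provided that $c\ge2n-2$.
\end{enumerate}
If the type of $\beta$ is not in $\cS$, then every Gromov-Witten invariant of $\Xn$ in the class $\beta$ vanishes, in all genera and with arbitrary descendants. No proper submonoid of $\cS$ has this property.

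For the invariants of genus $0$, or of genus at most $c$, the same two statements hold for the monoid generated by {\rm (a)} and {\rm (b)}.
\end{theorem}

Together with the formula for the expected dimension, this gives:

\begin{corollary}
Let $X$ be a minimal surface of general type with $p_g>0$. If $\Xn$ has a non-zero Gromov-Witten invariant in the class $\beta$, then $\beta$ has type $d_0\beta_{K_X}-d\beta_n$ for integers $d_0$ and $d$ with
$$
0\le d_0K_X^2\le2n-3,\qquad d\le d_0(n+K_X^2).
$$
\end{corollary}

The sharpness in Theorem~\ref{Main} is proved by computing invariants of the generators. For those involving $K_0$, the results are as follows.

\begin{theorem}\label{Catalan}
Let $X$ be of general type, and assume that $r=2n-3-c\ge0$. Then, with $r$ insertions,
\begin{equation}\label{CatalanEq}
\langle D_\alpha^2,\ldots,D_\alpha^2\rangle^{\Xn}_{0,\,\ell_n(K_0)}
=(-1)^{\chi(\cO_X)}\,\frac1n\binom{2n-2}{n-1}\,(K_0\cdot\alpha)^{2r}.
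\end{equation}
\end{theorem}

For $n=2$ and $c=1$, this is the formula of \cite[Theorem 1.3]{HLQ}, which was proved for simply connected minimal surfaces all of whose canonical curves are smooth.

\begin{theorem}\label{HighGenus}
Assume that $c\ge2n-2$ and $|\bn|=n-1$. Then
\begin{equation}\label{HighEq}
\langle1\rangle^{\Xn}_{c+1,\,\varepsilon_\bn}=(-1)^{\chi(\cO_X)+(n-1)c}.
\end{equation}
\end{theorem}

In particular, the monoid $\cS$ cannot always be detected in genus $0$ and $1$. We do not decide which individual elements of $\cS$ carry non-zero invariants.

The proof has two main steps. First, we show that a neighborhood of any canonical divisor can be deformed, together with its two-form, until the divisor has smooth support. These deformations need not extend to $X$. Second, we show that they nevertheless produce tame almost complex structures on $\Xn$ whose curves can be listed.

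Several ideas are borrowed. The perturbation in \S2 and the analysis of its linearization in \S7.2 are adapted from \cite{Lee, LP}. The normal form in \S3 is a version of Levinson's \cite{Lev}. Regluing a neighborhood of a curve along transverse discs is also used by Pardon \cite{Par}. The treatment of well-separated subschemes in \S4 is inspired by \cite{Voi, LL}.

The paper is arranged as follows. In \S2, we collect facts about pseudo-holomorphic curves. The two main steps occupy \S3 and \S4. In \S5, we bound the classes of the curves that remain. The vanishing is proved in \S6, and the invariants of the generators are computed in \S7.

\section{\bf Pseudo-holomorphic curves and Gromov-Witten invariants}

In this section, we fix terminology and attach almost complex structures to a holomorphic two-form.

A {\it curve} in an almost complex manifold $(M,J)$, or a {\it $J$-curve}, is a $J$-holomorphic map $u:\Sigma\to M$ from a connected compact nodal Riemann surface. It may be constant. If $g$ is its arithmetic genus, put
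$$
\mathfrak d(u)=c_1(M)\cdot u+(\dim_\C M-3)(1-g).
$$
A {\it bound} consists of a compact subset of $M$, in which curves are required to lie, and upper bounds for their genus and Riemannian area. Tensors are given the $C^\infty_{\rm loc}$ topology. We use three standard facts.

\begin{enumerate}
\item[(G1)] (\cite{IS}) Let $J_i\to J$, and let $u_i$ be $J_i$-curves obeying a fixed bound. After passing to a subsequence, their images converge in the Hausdorff sense to the image of a $J$-curve, which has the same genus and homology class as the $u_i$.

\item[(G2)] (\cite[Chapters 2, 3]{MS}, \cite[Chapter 4]{Wen}) A non-constant curve with smooth domain is a branched cover of a simple curve. If $O$ is open in a compact $M$, then $J$ has arbitrarily small perturbations, trivial outside $O$, for which every simple curve meeting $O$ satisfies $\mathfrak d\ge0$.

\item[(G3)] (\cite{LT1, LT2, Sie}) The Gromov-Witten invariants of a projective manifold can be computed with any $J$ tamed by a K\"ahler form. They vanish if there are no $J$-curves of the given genus and class. The virtual class depends only on the restriction of $J$ to an open set containing all the stable maps concerned. If these are regular embeddings of smooth curves, it is the oriented fundamental class of the moduli space.
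\end{enumerate}
Descendant invariants are sums of products of ancestor invariants whose classes add up to the given class \cite{KM}, so they need no separate treatment in Theorem~\ref{Main}.

Let $M$ be a complex manifold. A {\it Beltrami tensor} is an antilinear endomorphism $\mu$ of $T_M$. Where $1+\mu$ is invertible, it defines the almost complex structure $J_\mu=(1+\mu)\,i\,(1+\mu)^{-1}$. Every $J$ with $J+i$ invertible arises from a unique $\mu$. The $J_\mu$-curves, which we also call $\mu$-curves, are the solutions of
\begin{equation}\label{Beltrami}
u_{\bar z}=\mu(u_z).
\end{equation}

Let $\Theta$ be a closed holomorphic two-form on $M$, and let $h$ be a semi-positive Hermitian form on $T_M^*$. Define $\mu=\mu(\Theta,h)$ by
$$
b(\mu v)=h(b,\iota_v\Theta)\qquad(v\in T_M,\ b\in T_M^*).
$$
It is linear in $h$. Moreover $\Theta(v,\mu v)=|\iota_v\Theta|_h^2$, and $\mu v=0$ if this number is zero. As $\Theta(v,v)=0$, it follows that $1+\mu$ is invertible.

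Call $\Theta$ {\it generic} if none of its periods on $H_2(M,\Z)$ lies in $-i\R_{>0}$. The form $e^{i\phi}\Theta$ is generic for all but countably many real $\phi$.

\begin{lemma}\label{LP}
If $\Theta$ is generic, then the $\mu(\Theta,h)$-curves are exactly the holomorphic curves satisfying $\iota_{u_z}\Theta\in\ker h$.
\end{lemma}
\begin{proof}
Equation \eqref{Beltrami} gives $u^*\Theta=|\iota_{u_z}\Theta|_h^2\,dz\wedge d\bar z$. The integral of this form lies in $-i\R_{\ge0}$, so it is zero. Thus $\iota_{u_z}\Theta\in\ker h$ and $u_{\bar z}=0$. The converse is clear.
\end{proof}

\section{\bf Smoothing of canonical divisors}

In this section, we deform a neighborhood of a canonical divisor to a standard one.

Fix a non-zero holomorphic two-form on $X_0$, with zero divisor $Z_0$. By deformation invariance, we assume from now on that $X$ is the blow-up of $X_0$ at $s$ distinct points outside $Z_0$. The pulled-back form $\theta_X$ then has divisor $Z_0+\sum E_j$.

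A {\it pair} $(S,\theta)$ consists of a complex surface $S$, possibly non-compact or disconnected, and a holomorphic two-form with compact zero divisor $Z$. Each pair comes with a continuous map to $X$, through which homology classes are measured.

A {\it deformation} of $(S,\theta)$ is a holomorphic submersion $\mathcal U\to\Delta$ to a disc, with a relative two-form whose zero divisor is proper over $\Delta$, such that the central fiber is a neighborhood $(U,\theta)$ of $Z$. We write $(U_t,\theta_t)$ for the fibers and $Z_t$ for their divisors. After shrinking, $\mathcal U$ is diffeomorphic to $U\times\Delta$ over $\Delta$, which provides the maps $U_t\to X$.

If $X_0$ is properly elliptic, write Kodaira's canonical bundle formula numerically as $K_0=e_0F+\sum(m_i-1)F_i$. Then $e_0\ge0$ since $p_g>0$, and $e_0>0$ if there is no multiple fiber.

\begin{definition}\label{Standard}
A pair is {\it standard} if the support of $Z$ is a disjoint union of smooth connected curves, namely a $(-1)$-curve of class $E_j$ and multiplicity $1$ for each $j$, together with the following.
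\begin{itemize}
\item If $X$ is of general type: one curve of class $K_0$, genus $c+1$ and multiplicity $1$, which satisfies Petri's condition.
\item If $X_0$ is properly elliptic: $e_0$ elliptic curves of class $F$ and multiplicity $1$ with trivial normal bundle, and for each $i$ an elliptic curve of class $F_i$ whose normal bundle has degree $0$ and no sections.
\end{itemize}
Standard pairs are {\it smoothable in $0$ steps}. A pair is {\it smoothable in $l+1$ steps} if it has a deformation whose fibers, for all small $t\ne0$, are smoothable in at most $l$ steps.
\end{definition}

These notions depend only on a neighborhood of $Z$, and are unaffected by scaling $\theta$. Each component $C$ of a standard divisor satisfies $C^2=g_C-1$.

Our deformations are made by regluing. Let $(S,\theta)$ be a pair with $Z=\sum m_iC_i$. Near a general point of each $C_i$, choose coordinates on a neighborhood of a bidisc $\{|x|\le4,\ |y|\le r_0\}$ in which
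$$
\theta=dx\wedge d(y^{m_i+1}).
$$
Delete the sets $\{|x|\le4,\ |y|=r_0\}$ from $S$. A symbol such as $\{|x|\le1\}$ will denote the union of the corresponding parts of these disjoint bidiscs.

The curve $Z\setminus\{x=0\}$ is Stein, so it has a Stein neighborhood $W$ in $S\setminus\{x=0\}$ by \cite{Siu}. Choose $r<r_0$ so that the closures of the sets $Q_i=\{1<|x|<2,\ |y|<r\}$ lie in $W$. Choose an open set $\Omega\Subset W$ which contains the $Q_i$ and $Z\setminus\{|x|\le1\}$, and such that $\Omega\cap\{|x|<3/2\}\subset\bigcup Q_i$.

Suppose we are given holomorphic families of two-forms $\theta_t$ on $\Omega$ and $\theta_t'$ on $\{|x|<2\}$, and of open embeddings $\phi_t$ defined near the annuli $Z\cap Q_i$. Assume that $\phi_t^*\theta_t'=\theta_t$, $\theta_0=\theta_0'=\theta$ and $\phi_0={\rm id}$. Gluing by $\phi_t$ and passing to a small neighborhood of $Z\times\{0\}$, we obtain a deformation of $(S,\theta)$.

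Define the {\it defect} of $Z$ to be $\sum(m_i-1)$. Recall that $Z$ is {\it numerically connected} if $Z_1\cdot Z_2>0$ whenever $Z=Z_1+Z_2$ with $Z_1,Z_2>0$.

\begin{lemma}\label{Defect}
If $Z$ is numerically connected and non-reduced, then $(S,\theta)$ has a deformation in which $Z_t$ is numerically connected and has smaller defect than $Z$ for all small $t\ne0$.
\end{lemma}
\begin{proof}
Put $Y=Z-Z_\red$ and $H^j=H^j(Y,K_S|_Y)$. By Riemann-Roch,
\begin{equation}\label{RR}
\dim H^0-\dim H^1=Z\cdot Y-\tfrac12Y\cdot(Y+Z)=\tfrac12Y\cdot Z_\red>0.
\end{equation}

{\it Step 1: a normal form.}
Let $\mathcal R$ be the Banach algebra of series $\sum_{l\in\Z,\,j\ge0}f_{lj}x^ly^j$ with norm $\sum|f_{lj}|\max(1,2^l)\,r^j$. Let $\mathcal R_0$ be the subalgebra of series independent of $y$. Let $\mathcal B$ be the Banach space of bounded holomorphic two-forms on $\Omega$ whose coefficient on each $Q_i$ lies in $\mathcal R$. Put
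$$
\mathcal A=\bigoplus_i\mathcal R/y^{m_i-1}\mathcal R=\mathcal A_+\oplus\mathcal A_-,
$$
where $\mathcal A_+$ and $\mathcal A_-$ involve the non-negative and the negative powers of $x$. Restriction to $Y$ gives $\res:\mathcal B\to\mathcal A$, with $\mathcal A_-$-component $\res_-$.

Fix $i$ and put $m=m_i$. The map
$$
\mathcal R\times\mathcal R_0^m\to\mathcal R,\qquad (w,a_0,\ldots,a_{m-1})\mapsto w^{m+1}+\sum_{j<m}a_jw^j
$$
has derivative $(m+1)y^m\dot w+\sum\dot a_jy^j$ at $(y,0)$, which is an isomorphism. So for small $\eta\in\mathcal B$, the function $y^{m+1}+\int_0^y\eta\,dy$ is the image of a unique $(w,a)$ near $(y,0)$, depending holomorphically on $\eta$. Thus $(x,w)$ are coordinates near $Z\cap Q_i$, and
\begin{equation}\label{Normal}
\theta+\eta=\Big((m+1)w^m+\sum_{j=1}^{m-1}ja_j(x)w^{j-1}\Big)dx\wedge dw.
\end{equation}
The polynomials $\sum ja_jy^{j-1}$ define an element $\Psi(\eta)\in\mathcal A$. The map $\Psi$ is holomorphic near $0$, and $d\Psi_0=\res$.

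{\it Step 2: the linear problem.}
By Cartan's Theorem B, each element of $H^0$ lifts to a two-form on $W$. This gives a linear map $H^0\to\ker(\res_-)$. Its composition with $\res$ is injective, since $Y$ has no embedded points.

An element $b\in\mathcal A_-$ is holomorphic for $|x|>1$. It is therefore a \v Cech cocycle for the cover of $Y$ by $\{|x|<3\}$ and the complement of $\{|x|\le1\}$. Suppose that its class in $H^1$ is zero, so that $b=b_2-b_1$ with $b_1$ defined on the first set and $b_2$ on the second. Represent $b$ by polynomials in $y$. Since $W$ is Stein, we can also write $b=\eta_2-\eta_1$ with two-forms on the corresponding two open subsets of $W$. The sections $b_j-\eta_j|_Y$ glue on $Y\cap W$, and lift to a two-form $\eta_3$ on $W$. Then $\eta_2+\eta_3$ restricts to $b_2$ on $Y$, and differs from $b$ by a form holomorphic near $\overline{Q}_i$. Hence it lies in $\mathcal B$, and $\res_-(\eta_2+\eta_3)=b$.

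Thus the image $\mathcal I$ of $\res_-$ has codimension at most $\dim H^1$. In particular, it is closed and complemented in $\mathcal A_-\cong\ell^1$. By the lifting property of $\ell^1$, the surjection $\mathcal B\to\mathcal I$ has a bounded right inverse. We obtain a bounded linear map $\mathcal I\oplus H^0\to\mathcal B$. Its composition with $\res$ is injective, and its composition with $\res_-$ is the projection to $\mathcal I$.

{\it Step 3: the deformation.}
Consider the condition $\Psi(\eta)\in\mathcal A_+$ on $\mathcal I\oplus H^0$. By the implicit function theorem, its solutions near $0$ are cut out in a neighborhood of $0\in H^0$ by at most $\dim H^1$ holomorphic equations. By \eqref{RR}, there is a non-constant holomorphic arc of solutions $\eta_t$ with $\eta_0=0$. Applying $\res$ to the leading Taylor coefficient of the arc shows that $\Psi(\eta_t)\ne0$ for small $t\ne0$. The right side of \eqref{Normal} now extends over $|x|<2$, and regluing gives a deformation.

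We may assume that $U$ retracts onto $Z$. An irreducible component $B$ of $Z_t$ has class $\sum r_i(B)C_i$ in $H_2(U,\Z)$, where $r_i(B)\ge0$ is its intersection number with a disc $x={\rm const}$ in the $i$-th chart. These numbers are not all zero, since $W$ contains no compact curve. A decomposition of $Z_t$ therefore gives a decomposition of $Z$ with the same intersection number. So $Z_t$ is numerically connected.

The sum $r_i=\sum_Br_i(B)$ is the number of distinct roots of the polynomial in \eqref{Normal} for general $x$. This polynomial has no $w^{m-1}$ term. Since $\Psi(\eta_t)\ne0$, some $r_i$ is at least $2$. If $m_B$ is the multiplicity of $B$ in $Z_t$, then
$$
\sum_B(m_B-1)\le\sum_{B,i}(m_B-1)r_i(B)=\sum_i(m_i-r_i)<\sum_i(m_i-1).\qedhere
$$
\end{proof}

\begin{lemma}\label{Reduced}
\begin{enumerate}
\item[(i)] If $Z=mB$ with $B$ reduced and connected, then there is a deformation with $Z_t=mB_t$, where $B_t$ is smooth and connected for $t\ne0$.
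\item[(ii)] If $Z$ is a smooth connected reduced curve of genus at least $2$, then there is a deformation in which $Z_t$ satisfies Petri's condition for $t\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $f$ be the section of $\cO_S(B)$ defining $B$. Choose a section $f'$ of this bundle over $W$ which is non-zero at the singular points of $B$, and put $\theta_t=(f-tf')^m\,\theta/f^m$. Near $Z\cap Q_i$, its zero set is a graph $y=y_t(x)$. Integrate the coefficient of $\theta_t$ from $y_t(x)$ to $y$, and take the $(m+1)$-st root which equals $y$ at $t=0$. This gives a coordinate $w$ with $\theta_t=dx\wedge d(w^{m+1})$, so we can reglue. The critical points of $f/f'$ at the singular points of $B$ are isolated, so $B_t$ is smooth for small $t\ne0$. It is connected by the semicontinuity of $h^0(\cO_{B_t})$.

(ii) Keep the two-forms, and reglue by
$$
(x,y)\mapsto\big(\phi(x),\,y/\sqrt{\phi'(x)}\big),\qquad \phi(x)=x+\sum_{l=1}^Lt_lx^{-l}.
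$$
This map preserves $dx\wedge d(y^2)$. For large $L$, the cocycles $x^{-l}\partial_x$ span $H^1(T_Z)$, so the resulting family of curves is complete. Petri's condition holds on a dense Zariski open subset of the moduli space \cite{Gie}. Restrict the family to a general line through the origin.
\end{proof}

\begin{proposition}\label{Smoothing}
The pair $(X,\theta_X)$ is smoothable.
\end{proposition}
\begin{proof}
We leave neighborhoods of the $E_j$ undeformed. If $X$ is of general type, then $Z_0$ is numerically connected \cite[Chapter VII]{BHPV}. Apply Lemma~\ref{Defect} until the divisor is reduced, and then both parts of Lemma~\ref{Reduced}.

Let $X_0$ be properly elliptic. Then $Z_0$ is the sum of $\sum(m_i-1)F_i$ and $e_0$ full fibers, counted with multiplicity \cite[V.12]{BHPV}. Near a full fiber occurring $a>0$ times, write $\theta_X=w^a\theta'$ with $w$ a coordinate on the base, and deform it to $(w^a-t)\theta'$. The full fibers become smooth and distinct. Each $F_i$ is reduced and connected, and its normal bundle is a non-trivial torsion bundle \cite[III.8, V.7]{BHPV}, hence has no sections. Apply Lemma~\ref{Reduced}(i) to $(m_i-1)F_i$ and use semicontinuity.

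In the remaining case, $Z_0$ is empty.
\end{proof}

\section{\bf Almost complex structures on Hilbert schemes}

In this section, we transfer the deformations of \S3 to the Hilbert schemes.

Let $(S,\theta)$ be a pair, and let $\Hilb(S)=\bigsqcup_{k=0}^nS^{[k]}$ be the union of its Douady spaces. For $A\subset S$, let $\Hilb(A)$ be the set of subschemes supported in $A$; it is compact if $A$ is. Formula \eqref{type} defines the type of a curve in $S^{[k]}$.

Write $\xi'+\xi''$ for the union of subschemes with disjoint supports. This operation is a local isomorphism, and types are additive under it. If $\xi_x$ is the part of $\xi$ at $x$, then $T_\xi=\bigoplus_xT_{\xi_x}$. The form $\theta$ induces a closed holomorphic two-form $\Theta$ on $\Hilb(S)$, which is compatible with these direct sums and is non-degenerate on $T_{\xi_x}$ for $x\notin Z$ \cite{Bea}. We write $\mu(\theta,h)$ for $\mu(\Theta,h)$, and call $\theta$ generic if $\Theta$ is.

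Let $\sd$ be a continuous pseudo-metric on $S$, and let $\sd(\xi',\xi'')$ be the least distance between the supports. A Beltrami tensor or Hermitian form $T$ on $\Hilb(S)$ is {\it $\delta$-split} if
$$
T(\xi'+\xi'')=T(\xi')\oplus T(\xi'')\quad\text{whenever }\sd(\xi',\xi'')>\delta.
$$
Let $\gap(\xi)$ be the largest value of $\sd(\xi',\xi'')$ over the decompositions of $\xi$ into two non-empty parts, or $0$ if there is none. This is a continuous function, and the diameter of $\xi\in S^{[k]}$ is at most $(k-1)\,\gap(\xi)$.

\begin{lemma}\label{Sigma}
Let $0<\delta<\delta'$. There is a continuous linear operator $\sigma=\sigma_{\delta,\delta'}$ on such tensors with the following properties. The tensor $\sigma T$ is $\delta'$-split. Its value at $\xi$ is a convex combination of the tensors $\bigoplus T(\xi_i)$, where $\xi=\xi_1+\cdots+\xi_l$, $l\ge1$, and the $\xi_i$ are at mutual distances greater than $\delta$.
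\end{lemma}
\begin{proof}
Choose $\delta=\delta_1<\cdots<\delta_n=\delta'$, and put $\sigma T=T$ in lengths at most $1$. Suppose that $\sigma T$ is defined and $\delta_{k-1}$-split in lengths less than $k$. On $\{\gap>\delta_{k-1}\}\subset S^{[k]}$, put $T'(\xi)=\sigma T(\xi')\oplus\sigma T(\xi'')$ for any non-trivial decomposition with $\sd(\xi',\xi'')>\delta_{k-1}$. Passing to a common refinement shows that $T'$ is well defined and smooth. Choose a smooth $\psi:S^{[k]}\to[0,1]$ supported in this open set and equal to $1$ on $\{\gap\ge\delta_k\}$. Put $\sigma T=\psi T'+(1-\psi)T$.
\end{proof}

In particular, if $T$ is already $\delta$-split on $\Hilb(A)$, or in lengths at most $k$, then $\sigma T=T$ there.

\begin{lemma}\label{Metric}
Let $A\subset S$ be closed.
\begin{enumerate}
\item[(i)] There is a $1$-split semi-positive form $h$ which vanishes on $\Hilb(A)$ and satisfies
\begin{equation}\label{Kernel}
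\ker h(\xi)\subset\bigoplus_{x\in A}T^*_{\xi_x}\quad\text{for all }\xi.
\end{equation}
\item[(ii)] If $\theta$ is generic and $h$ satisfies \eqref{Kernel}, then every $\mu(\theta,h)$-curve $u$ is holomorphic, and the part of $u(p)$ outside $A\cup Z$ is independent of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $h=\sigma_{1/2,1}(\psi h_0)$, where $h_0$ is positive definite and the smooth function $\psi\ge0$ vanishes exactly on $\Hilb(A)$.

(ii) By Lemma~\ref{LP}, $u$ is holomorphic and $u_z$ has no component in $T_{u(p)_x}$ for $x\notin A\cup Z$. So for each such $x$, the subscheme $u(p)_x$ is a locally constant function of $p$.
\end{proof}

We say that $h$ is {\it null over} $V\subset S$ if $T^*_{\xi_x}\subset\ker h(\xi)$ for all $\xi$ and all $x\in V$. In that case the values of $\mu(\theta,h)$ have no component in $T_{\xi_x}$ for $x\in V$. A $\delta$-split form vanishing on $\Hilb(A)$ is null over $V$ as soon as $A$ contains every point within distance $(n-1)\delta$ of $V$.

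\begin{definition}\label{Modelled}
Fix a bound in $\Hilb(S)$ and an open neighborhood $V$ of $Z$. A Beltrami tensor $\mu$ is {\it modelled} if there are a standard pair $(S',\theta')$ with divisor $Z'$, a positive definite form $h'$, and an open embedding $\iota$ of a neighborhood of $\Hilb(Z')\subset\Hilb(S')$ into $\Hilb(V)$, with the following properties.
\begin{enumerate}
\item[(M1)] The map $\iota$ preserves lengths and types, and carries $J_{\mu(\theta',h')}$ to $J_\mu$.
\item[(M2)] For each $\mu$-curve $u$ in $S^{[k]}$ obeying the bound, there is a holomorphic curve $v$ in $\Hilb(Z')$ with the same domain and type. Either $v$ has length less than $k$, or $u=\iota\circ v$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{Model}
Let $(S,\theta)$ be a smoothable pair with $\theta$ generic, and let $h$ be null over an open neighborhood $V$ of $Z$. For every bound and every $\sd$, there are arbitrarily small $1$-split Beltrami tensors $\nu$ such that $\mu(\theta,h)+\nu$ is modelled.
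\end{proposition}
\begin{proof}
We use induction on the number of steps. If the pair is standard, let $\nu=\mu(\theta,h_1)$ with $h_1$ small, $1$-split and positive definite. Let $\iota$ be the identity of $\Hilb(V)$. By Lemma~\ref{Metric}(ii) with $A=\emptyset$, we may take for $v$ the part of $u$ supported on $Z$.

Otherwise, let $\mathcal U\to\Delta$ be a deformation whose fibers need fewer steps. We may assume that $U\subset V$, and we identify each $U_t$ with $U$ as a smooth manifold. Put $R=10n+10$. Choose a continuous $\rho:S\to[0,\infty)$ which vanishes on an open neighborhood $V'$ of $Z$, and such that $A_r=\{\rho\le r\}$ is a compact subset of $U$ for $r\le R$. In the rest of the proof, distances and splitting refer to
$$
4\,\sd(x,y)+|\rho(x)-\rho(y)|.
$$
It then suffices to make $\nu$ $4$-split. Take $h_1$ from Lemma~\ref{Metric}(i) with $A=A_{2n}$. Scale it so that $\mu_1=\mu(\theta,h_1)$ is as small as we wish.

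{\it Step 1: trivializing the family.}
The manifolds $\Hilb(U_t)$ form a submersive family. Choose a vector field on it lifting $\partial/\partial t$ for real $t$. The proof of Lemma~\ref{Sigma} uses only direct sums and convex combinations, so it also makes this vector field $1$-split. For small $t$, its flow gives an open embedding $\Phi_t$ of a neighborhood of $\Hilb(A_R)$ into $\Hilb(U_t)$, which preserves types.

We take $t$ so small that supports move by less than $1/4$ along the flow. Then the image of $\Phi_t$ contains $\Hilb(U_t')$, where $U_t'=\{\rho<R-1\}\subset U_t$. Moreover, transport by $\Phi_t^{\pm1}$ turns $\delta$-split objects into $(\delta+1)$-split ones for $\delta\ge1$.

Let $h_t$ be the Hermitian part of the transport of ${\rm Re}\,h_1$ to $\Hilb(U_t')$. It is semi-positive, $2$-split, and zero on $\Hilb(A_{2n-1})$. So it is null over $V'$, which contains $Z_t$ for small $t$.

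{\it Step 2: construction of $\nu$.}
Multiply $\theta_t$ by a constant tending to $1$ as $t\to0$, so as to make it generic on $U_t'$. By induction, $\mu(\theta_t,h_t)$ has arbitrarily small $1$-split perturbations which are modelled, with embeddings $\iota_t$ into $\Hilb(V')$. For the bound, we use the compact set $\Phi_t(\Hilb(A_{R-3}))$, the given genus, and the area $1/t$ in the metric transported by $\Phi_t$.

Pull the resulting almost complex structure back by $\Phi_t$. If the perturbations are small enough, we obtain $3$-split Beltrami tensors $\mu_t'$ near $\Hilb(A_{R-2})$ which tend to $\mu_1$ as $t\to0$. Choose a smooth function $\psi$ equal to $1$ on $\Hilb(A_{R-3})$ and supported in $\Hilb(\{\rho<R-2\})$. Put
$$
\nu_t=\mu_1+\sigma_{3,4}\big(\psi\cdot(\mu_t'-\mu_1)\big).
$$
This tensor is $4$-split, equals $\mu_t'$ on $\Hilb(A_{R-3})$, and tends to $\mu_1$. Since $h=0$ on $\Hilb(V)$, the map $\iota=\Phi_t^{-1}\circ\iota_t$ satisfies (M1) for $\mu(\theta,h)+\nu_t$.

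{\it Step 3: verification of {\rm (M2)}.}
Suppose that (M2) fails for curves $u_t$ along a sequence $t\to0$. By (G1), a subsequence converges to a $\mu(\theta,h+h_1)$-curve $u_0$. By Lemma~\ref{Metric}(ii), the part of $u_0$ outside $A_{2n}$ is constant. It has at most $n$ points, so $\rho$ takes no value in some interval $[r,r+5]\subset(2n,R-3)$ on the supports of the $u_0(p)$. The same holds for $u_t$ when $t$ is small. Write accordingly
$$
u_t=u_t^{\rm in}+u_t^{\rm out},
$$
with $\rho<r$ on the first summand and $\rho>r+5$ on the second. The map $u_t^{\rm out}$ is uniformly close to a constant, so $u_t$ and $u_t^{\rm in}$ have the same type.

The tensor $\nu_t$ splits along this decomposition, and $h$ is null over $V$. So the inner component of \eqref{Beltrami} says that $u_t^{\rm in}$ is a $\mu_t'$-curve. Its area is bounded independently of $t$, because taking the inner part is a smooth map near the image of $u_0$. Hence, for small $t$, the inductive property (M2) applies to $\Phi_t\circ u_t^{\rm in}$ and gives a curve $v$. If $v$ has the same length as $u_t$, then the outer part is empty and $u_t=\iota\circ v$. So $u_t$ satisfies (M2), a contradiction.
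\end{proof}

\section{\bf The homology classes of curves supported on a smooth curve}

This section bounds the types of the curves $v$ in (M2).

\begin{lemma}\label{Classes}
Let $C$ be a smooth compact connected curve in a complex surface $S$. Let $v$ be a holomorphic curve in $S^{[k]}$ whose values are supported on $C$, and let $m\ge k$. Then $v$ has type $(aC,d)$ with $a\in\N$, and the following hold.
\begin{enumerate}
\item[(i)] If $a\le1$ or $aC^2\le2m$, then $d\le a(m+g_C-1)$.
\item[(ii)] Suppose that $a=1$, or that $a>0$ and $C^2\le0$. If equality holds in {\rm (i)}, then $k=m$ and $v$ maps into $C^{(k)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let the domain $\Sigma$ be smooth. Let $\mathcal Z\subset\Sigma\times S$ be the family defined by $v$, let $\pi$ be the projection to $\Sigma$, and let $N$ be the normal bundle of $C$. Filter $\cO_{\mathcal Z}$ by the powers of the ideal of $\Sigma\times C$. The graded pieces are $N^{-i}\otimes\cO_{\mathcal Z_i}$ for closed subschemes $\mathcal Z_0\supset\mathcal Z_1\supset\cdots$ of $\Sigma\times C$. Let $\Gamma_i$ be the divisorial part of $\mathcal Z_i$, of degree $k_i$ over $\Sigma$ and $a_i$ over $C$. Both sequences are non-increasing, $\sum k_i=k$, and $\sum a_i=a$.

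Riemann-Roch and the Castelnuovo-Severi inequality $\Gamma_i^2\le2a_ik_i$ give
\begin{align*}
-\deg\pi_*(N^{-i}\otimes\cO_{\Gamma_i})&=\tfrac12\Gamma_i^2+a_i(g_C-1+iC^2)\\
&\le a_i(k_i+g_C-1+iC^2).
\end{align*}
The kernel of $\cO_{\mathcal Z_i}\to\cO_{\Gamma_i}$ has finite length, so it can only increase $\deg\pi_*\cO_{\mathcal Z}=-d$. Therefore
\begin{equation}\label{Sum}
d-a(g_C-1)\le\sum_ia_i(k_i+iC^2).
\end{equation}

If $a\le1$ or $C^2\le0$, the right side is at most $ak_0\le am$. When $a>0$, equality forces $k_0=k=m$. Then $v$ maps a general point, and hence every point, into $C^{(k)}$.

If $0<aC^2\le2m$, put $b_l=a_{l-1}-a_l\ge0$, so that $a=\sum_{l\ge1}lb_l$. When $b_l>0$, we have $lC^2\le2m$. The right side of \eqref{Sum} is then
$$
\sum_lb_l\sum_{i<l}(k_i+iC^2)\le\sum_lb_l\Big(m+\binom l2C^2\Big)\le\sum_lb_l\,lm=am.
$$

For a nodal domain, add the inequalities for the components. A non-constant component with $a=0$ lies in a fiber of the Hilbert-Chow morphism, where $\det\cO^{[k]}$ is ample, so it has $d<0$. There is thus no such component in the situation of (ii), and (ii) follows by connectedness.
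\end{proof}

\section{\bf Vanishing of Gromov-Witten invariants}

In this section, we prove the vanishing statements of Theorem~\ref{Main}.

Fix an ample class $H$ on $X$, so positive that $D_H+c_1(\cO^{[k]})$ is ample for all $k\le n$ and that $H\cdot\gamma-d>0$ for each generator $(\gamma,d)$ of $\cS$. Choose K\"ahler forms in these classes. A curve of type $(\gamma,d)$ has symplectic area $H\cdot\gamma-d$.

Fix arbitrary upper bounds for the genus and the symplectic area. From now on, all curves in $\Hilb(X)$ are understood to obey them. For tame structures, these bounds pass to components, underlying simple curves and pseudo-holomorphic summands. They also bound the Riemannian area, locally uniformly in the structure. Since $K_{X^{[k]}}=D_{K_X}$, a curve in $X^{[k]}$ has
\begin{equation}\label{Dim}
\mathfrak d=(2k-3)(1-g)-K_X\cdot\gamma.
\end{equation}

Put $R=10n^3$. Choose continuous functions $\lambda_j:X\to[0,R]$ with $\lambda_j=R$ near $E_j$, supported over disjoint balls in $X_0\setminus Z_0$. Put $\lambda=(\lambda_1,\ldots,\lambda_s)$, and let $|\cdot|$ be the $\ell^1$-norm on $\R^s$. The open sets
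$$
U_0=\{|\lambda|<1/3\},\qquad U_j=\{\lambda_j>1/2\}\quad(1\le j\le s)
$$
have disjoint closures. For $\bn\in\N^s$, they give disjoint open subsets
$$
O_\bn=U_0\times U_1^{[n_1]}\times\cdots\times U_s^{[n_s]}\subset X^{[1+|\bn|]}.
$$

Choose a compact neighborhood $A$ of $Z_0\cup\bigcup E_j$ on which $\lambda$ takes finitely many values. Let $\sd_*(x,y)$ be the sum of $|\lambda(x)-\lambda(y)|$ and a large multiple of a Riemannian distance. We arrange that the $\overline U_j$ are at mutual distances greater than $1$, and that $A$ contains the $(n+1)$-neighborhood of $Z_0\cup\bigcup E_j$.

Take $h$ from Lemma~\ref{Metric}(i); it is null over a neighborhood of this divisor. Multiply $\theta_X$ by a constant so that it is generic and $J_0=J_{\mu(\theta_X,h)}$ is tame. By Propositions~\ref{Smoothing} and \ref{Model}, there are modelled structures $J$ arbitrarily close to $J_0$ which are $1$-split for $\sd_*$. Denote by $C_i$ the components of the divisor $Z'$ in the model of $J$.

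When $X$ is of general type, we write the types that occur as
\begin{equation}\label{aed}
\Big(aK_0+\sum e_jE_j,\ d\Big).
\end{equation}
If $a\ne0$, then some value of the curve meets $Z_0$, since the curve pairs non-trivially with $D_{K_0}$. Likewise, if $e_j\ne0$, then some value meets $E_j$.

\begin{lemma}\label{Nbhd}
If $J$ is close enough to $J_0$, it has an open neighborhood $\cJ$ of tame structures all of whose curves $u$ have the following properties.
\begin{enumerate}
\item[(i)] If $u$ has length $k$, there are $k$ vectors in $\R^s$ such that, for every $p$, the values of $\lambda$ at the $k$ points of $u(p)$, suitably ordered, are within $1/8$ of these vectors.
\item[(ii)] We have $\gamma=\sum a_iC_i$ with $a_i\in\N$. If $a_iC_i^2\le2n$ for all $i$, then the type of $u$ lies in $\sum a_i\ell_n(C_i)+\N\beta_n$. If $Z'$ is empty, the type is zero.
\item[(iii)] If $X$ is of general type, $u$ lies in $\overline O_\bn$ and $a>0$, then
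$$
g-1\ge ac,\qquad d\le\sum e_j(n_j-1).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Along a $J_0$-curve, the unordered values of $\lambda$ are constant by Lemma~\ref{Metric}(ii). So (G1) gives (i) on a neighborhood of $J_0$. By (G1) again, it suffices to prove (ii) and (iii) for $J$ itself.

For (ii), decompose the curve $v$ of (M2) according to the $C_i$, and apply Lemma~\ref{Classes} with $m=n$.

In (iii), the splitting of $J$ gives $u=u_0+\cdots+u_s$, where $u_j$ is a $J$-curve in $\Hilb(\overline U_j)$. The class $\gamma$ is $aK_0$ for $u_0$, and $e_jE_j$ for the other $u_j$. By (M2), the domain has a holomorphic map of degree $a$ to a curve of genus $c+1$. Riemann-Hurwitz gives $g-1\ge ac$. The second inequality follows from (M2) and Lemma~\ref{Classes} with $m=n_j$.
\end{proof}

Let $\|\cdot\|\le|\cdot|$ be a seminorm on $\R^s$. In the next lemma, distances refer to $\|\lambda(x)-\lambda(y)\|$.

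\begin{lemma}\label{Generic}
Every $1$-split structure in $\cJ$ is a limit of $(2n+1)$-split structures for which each simple curve $u$ satisfies one of the following.
\begin{enumerate}
\item[(A)] $\mathfrak d(u)\ge0$, and some value of $u$ has diameter at most $2n^2$.
\item[(B)] $u=u'+u''$, where $u'$ and $u''$ are curves of smaller lengths which are everywhere at distance greater than $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We make small perturbations for $k=1,\ldots,n$ in turn, staying in $\cJ$. Before the $k$-th one, the structure is $(2k-1)$-split. Apply (G2) to $\{\gap<2k\}\subset X^{[k]}$. Let $\nu$ be the resulting change of the Beltrami tensor, extended by zero to the other lengths, and add $\sigma_{2k,2k+1}\nu$ to the structure. Since $\nu$ is $2k$-split in lengths at most $k$, we have $\sigma_{2k,2k+1}\nu=\nu$ there. So the new structure is $(2k+1)$-split and is unchanged in lengths less than $k$.

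A simple curve in $X^{[k]}$ which meets $\{\gap<2k\}$ satisfies (A). Any other simple curve in $X^{[k]}$ has $k\ge2$ and is a curve for the previous structure. By Lemma~\ref{Nbhd}(i), it is a sum of two maps which are everywhere at distance at least $2k-1/2$. So it satisfies (B).
\end{proof}

We record a consequence of Lemma~\ref{Nbhd}(i). If $a>0$, then every value of $u$ has a point with $|\lambda|\le1/4$. If (A) also holds, then
\begin{equation}\label{Small}
\|\lambda\|\le2n^2+1\quad\text{at all points of all values of }u.
\end{equation}

Fix a structure $J'\in\cJ$ obtained by applying Lemma~\ref{Generic} to $J$ and the norm $|\cdot|$. By \eqref{Small}, a simple $J'$-curve with $a>0$ satisfying (A) has all $e_j=0$. Hence \eqref{Dim} gives
\begin{equation}\label{Bulk}
k=1\quad\text{or}\quad ac\le2k-3.
\end{equation}

\begin{proposition}\label{SmallN}
Let $c\ge2n-2$, and fix a type \eqref{aed} with $a>0$. Call $\bn$ admissible if $|\bn|=n-1$ and $e_j\ge2n_jac$ for all $j$. There is a structure $J''\in\cJ$, equal to $J'$ on each admissible $O_\bn$, such that every $J''$-curve of this type in $\Xn$ lies in an admissible $O_\bn$.
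\end{proposition}
\begin{proof}
In the first two steps, the letters $a$ and $e_j$ refer to the curve under discussion.

{\it Step 1.} We claim that every $J'$-curve with $a>0$ has a value with at most one point, counted with multiplicity, in $\{|\lambda|\le1\}$. We use induction on the length. Passing to a component with $a>0$, we may assume that the curve is simple. In case (A), \eqref{Bulk} forces $k=1$. In case (B), say that $u'$ has $a>0$. It always has a point with $|\lambda|\le1/4$, so $u''$ never has a point with $|\lambda|\le1$. The claim for $u'$ then gives the claim for $u$.

By Lemma~\ref{Nbhd}(i), every value of such a curve has one point with $|\lambda|\le1/4$ and all the others with $|\lambda|\ge3/4$. By (G1), there are a neighborhood $\cJ'\subset\cJ$ of $J'$ and compact sets $P_\bn\subset O_\bn$ such that, for every structure in $\cJ'$, each curve with $a>0$ lies in some $P_\bn$.

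{\it Step 2.} Fix $j$. The structure $J'$ is $1$-split for the seminorm
$$
\|\lambda\|=\frac1{2n+1}\sum_{i\ne j}|\lambda_i|.
$$
Lemma~\ref{Generic} gives $J^{(j)}\in\cJ'$ arbitrarily close to $J'$. We claim that every $J^{(j)}$-curve in any $O_\bn$ satisfies $e_j\ge2n_jac$.

The inequality is additive, and is clear if $a=0$ or $n_j=0$. So we consider a simple curve with $a>0$ and $n_j>0$, and use induction on the length. In case (B), all the points in $U_0\cup U_j$ belong to one summand, and we apply the induction hypothesis to it. In case (A), \eqref{Small} and the inequality $(2n+1)(2n^2+1)<R$ give $e_i=0$ for $i\ne j$. By \eqref{Dim} and Lemma~\ref{Nbhd}(iii),
$$
e_j\ge(2k-3)(g-1)+ac\ge(2n_j-1)ac+ac=2n_jac.
$$

{\it Step 3.} For each non-admissible $\bn$ with $|\bn|=n-1$, choose $j$ with $e_j<2n_jac$. Using a cut-off function supported in $O_\bn$, change the Beltrami tensor of $J'$ to that of $J^{(j)}$ near $P_\bn$. The resulting structure $J''$ lies in $\cJ'$ if the $J^{(j)}$ are close enough to $J'$. By Step 2, it has no curve of the given type in these $P_\bn$.
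\end{proof}

\begin{proof}[Proof of the vanishing statements in Theorem~\ref{Main}]
The bounds on genus and area were arbitrary. By (G3), it suffices to find, for each type outside $\cS$, a structure in $\cJ$ with no curve of that type in $\Xn$.

If $X$ is not of general type, then all $C_i^2\le0$, and Lemma~\ref{Nbhd}(ii) shows that every curve has type in $\cS$. If $X$ is of general type, the same argument covers the curves with $a=0$.

Suppose that $1\le c\le2n-3$. We show by induction on the length that every $J'$-curve has type in $\cS$. By additivity, only the simple curves with $a>0$ satisfying (A) need attention. If $k=1$, the type is $a\beta_{K_0}=a\ell_n(K_0)+a(n+c)\beta_n$. Otherwise $ac\le2n$ by \eqref{Bulk}, and Lemma~\ref{Nbhd}(ii) applies.

Finally, suppose that $c\ge2n-2$, and consider a type with $a>0$. Assume that the structure $J''$ of Proposition~\ref{SmallN} has a curve of this type. The curve lies in an admissible $O_\bn$, and its type is
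$$
a\,\varepsilon_\bn+\sum_j(e_j-2n_jac)\,\ell_{n_j}(E_j)+\Big(\sum_je_j(n_j-1)-d\Big)\beta_n.
$$
This lies in $\cS$, by Lemma~\ref{Nbhd}(iii) and the identity $\ell_{n_j}(E_j)=\ell_n(E_j)+(n-n_j)\beta_n$. The same lemma gives $g\ge c+1$. So the generators (c) are not needed in genus at most $c$.
\end{proof}

\section{\bf Gromov-Witten invariants of the generating classes}

In this section, we prove Theorems~\ref{Catalan} and \ref{HighGenus} and complete the proof of Theorem~\ref{Main}.

The function $H\cdot\gamma-d$ is positive on the finitely many generators of $\cS$. So $\cS$ is generated by its indecomposable elements, and these occur in the lists (a), (b), (c). The same holds for the monoid generated by (a) and (b). It suffices to find a non-zero invariant for each indecomposable generator, of genus $0$ in cases (a) and (b).

\subsection{\bf The class $\beta_n$}
This is the degree-one case of the calculation in \cite{LQ}, which we repeat as $X$ need not be simply connected. Choose a smooth curve $C\subset X$ with $K_X\cdot C\ne0$, and distinct points $x_1,\ldots,x_{n-2}\notin C$. Let $T\subset\Xn$ be the surface of subschemes $\xi+x_1+\cdots+x_{n-2}$, where $\xi$ has length $2$ and is supported at one point of $C$.

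Near $T$, the boundary divisor $B$ is a $\Pee^1$-bundle pulled back from $\Pee(T_X)$, with normal bundle $\cO(-2)$. The genus-$0$ stable maps of type $\beta_n$ there are its fibers. Their obstruction bundle is the first direct image of $\cO(-2)$, namely the pull-back of $K_X^{-1}$. Hence
$$
\langle[T]\rangle^{\Xn}_{0,\beta_n}=\int_T(-K_X)\cdot B=2K_X\cdot C\ne0.
$$

\subsection{\bf The classes $\ell_n(C)$ and the calculation of \eqref{CatalanEq}}
Consider a generator $\ell_n(\Gamma)$ from the list (b). If $\Gamma$ is $F$ or some $F_i$, assume that this generator is indecomposable. We use the modelled structure $J$ of \S6.

Let $u$ be a genus-$0$ stable map of this type, let $v$ be given by (M2), and write $\Gamma=\sum a_iC_i$ for the degrees of the summands of $v$. Then $\sum a_i=1$. This is clear for $\Gamma=E_j$ or $K_0$. In the elliptic case it follows from
$$
\ell_n(\Gamma)=\sum a_i\ell_n(C_i)+\Big(\sum a_i-1\Big)n\beta_n.
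$$
By Lemma~\ref{Classes}, $v$ maps into $C^{(n)}$ for a component $C$ of $Z'$ of class $\Gamma$. Hence $u=\iota\circ v$. Being rational with $a=1$, the curve $v$ is a line in a fiber of the Abel-Jacobi map. Conversely, $\Theta$ vanishes at every point of $C^{(n)}$, so every such line is a curve for $\mu(\theta',h')$. The moduli space is therefore the disjoint union of the varieties of pencils $G^1_n(C)$, over the components $C$ of class $\Gamma$.

\begin{lemma}\label{Regular}
These lines are regular. The orientation of $G^1_n(C)$ as a moduli space is $(-1)^{h^0(N)}$ times the complex one, where $N$ is the normal bundle of $C$.
\end{lemma}
\begin{proof}
Let $v:\Pee^1\to C^{(n)}$ be given by a pencil $V\subset H^0(\mathcal L)$. The associated divisor $\mathcal Z\subset\Pee^1\times C$ belongs to $|\cO(1)\boxtimes\mathcal L|$. We have $v^*T_{C^{(n)}}=\pi_*\cO_{\mathcal Z}(\mathcal Z)$. Its first cohomology is dual to the kernel of the Petri map $V\otimes H^0(K_C\otimes\mathcal L^{-1})\to H^0(K_C)$, so it vanishes. (Petri's condition is automatic in genus at most $1$.)

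The normal bundle of $C^{(n)}$ is $N^{[n]}$. Put $\mathcal N=v^*N^{[n]}=\pi_*(N|_{\mathcal Z})$. Since $\cO_{\Pee^1}(-1)$ has no cohomology,
\begin{equation}\label{NormalCoh}
H^j(\Pee^1,\mathcal N)=H^j(C,N).
\end{equation}
In particular $\chi(\mathcal N)=0$, because $C^2=g_C-1$.

As $\Theta$ vanishes along $C^{(n)}$, its derivative there is intrinsic and holomorphic. Put $q(s,s')=(\nabla_s\Theta)(v_z,s')\,dz$. The form $q(s,\cdot)$ vanishes if $s$ is tangent to $C^{(n)}$, and $d\Theta=0$ then shows that $q$ is symmetric. So $q$ descends to $\mathcal N$.

The linearization of \eqref{Beltrami} is $\bar\partial-P$, where $P$ is antilinear, vanishes on $v^*T_{C^{(n)}}$, and satisfies $q(s,Ps)=|q(s,\cdot)|^2_{h'}\,dz\wedge d\bar z$. It induces an operator of index $0$ on $\mathcal N$. For a section $s$ of $\mathcal N$ with $\bar\partial s=\tau Ps$ and $\tau>0$, we get
$$
\tau\int q(s,Ps)=\int q(s,\bar\partial s)=0
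$$
by the symmetry of $q$ and Stokes' theorem. Thus $q(s,\cdot)=0$ and $s$ is holomorphic.

We claim that these two properties force $s=0$. By \eqref{NormalCoh}, $s$ comes from $H^0(C,N)$. If this space is non-zero, then $C$ has multiplicity $1$ by Definition~\ref{Standard}, so locally $\theta'=2y\,dx\wedge dy$. A moving point $x(z)$ of a general member of the pencil contributes $2x'(z)\,s^ys'^y$ to $q$, where $s^y$ is the normal component at that point. So the section of $N$ vanishes at a general point of $C$, proving the claim.

Hence $\bar\partial-\tau P$ is invertible on $\mathcal N$ for all $\tau>0$, and $v$ is regular. At $\tau=0$, the operator $P$ induces an antilinear map $H^0(\mathcal N)\to H^1(\mathcal N)$. If $Ps$ is $\bar\partial$-exact for a holomorphic $s$, then $\int q(s,Ps)=0$, and so $s=0$. This map is therefore an isomorphism. The orientation is defined by transport along this path of operators from the complex linear one. So it differs from the complex orientation by the sign of an antilinear isomorphism in complex dimension $h^0(N)$, which is $(-1)^{h^0(N)}$.
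\end{proof}

Put $r=2n-2-g_C=\dim G^1_n(C)$. Let $\Xi$ be the class of $p+C^{(n-1)}$, so that $D_\alpha$ restricts to $(C\cdot\alpha)\Xi$. Normalize the Poincar\'e bundle at $p$, and let $x_1,x_2$ be the Chern roots of the dual of the universal pencil. The push-forward of $\Xi^2$ from the universal line to $G_n^1(C)$ is $x_1+x_2$.

\begin{lemma}\label{Count}
$\displaystyle\int_{G^1_n(C)}(x_1+x_2)^r=\frac1n\binom{2n-2}{n-1}$.
\end{lemma}
\begin{proof}
For $r=0$ this is Castelnuovo's count, and the general case is similar. We use the constructions of \cite[Chapters IV, VII]{ACGH}. For large $f$, let $\mathcal E$ be the bundle on ${\rm Pic}^n(C)$ with fibers $H^0(\mathcal L(fp))$. Then $C^{(n)}$ has class $\Xi^f$ in $\Pee(\mathcal E)$, and $G^1_n(C)$ has class $(x_1x_2)^f$ in ${\rm Gr}(2,\mathcal E)$. Integration over this Grassmann bundle equals integration against $-\frac12(x_1-x_2)^2$ over the fiber square of $\Pee(\mathcal E)$.

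By Poincar\'e's formula, $\Xi^{f+i}$ pushes forward to $\vartheta^{g_C-n+i}/(g_C-n+i)!$, where $\vartheta$ is the theta class. So for $i+j=2n-g_C$, the integral of $x_1^{f+i}x_2^{f+j}$ over the fiber square is $\binom{g_C}{n-i}$. This is the coefficient of $x_1^nx_2^n$ in $x_1^ix_2^j(x_1+x_2)^{g_C}$. The required number is thus the coefficient of $x_1^nx_2^n$ in $-\frac12(x_1-x_2)^2(x_1+x_2)^{2n-2}$, namely $\binom{2n-2}{n-1}-\binom{2n-2}{n}$.
\end{proof}

Combining the two lemmas, we obtain, with $r$ insertions,
\begin{equation}\label{General}
\langle D_\alpha^2,\ldots,D_\alpha^2\rangle^{\Xn}_{0,\ell_n(\Gamma)}
=\frac1n\binom{2n-2}{n-1}(\Gamma\cdot\alpha)^{2r}\sum_C(-1)^{h^0(N_C)}.
\end{equation}
The sum runs over the components of class $\Gamma$. It is non-empty: if $\ell_n(F)$ is indecomposable, then there is no multiple fiber and $e_0>0$. It has one term for $\Gamma=E_j$ or $K_0$. Its terms are all $-1$ for $\Gamma=F$, and all $+1$ for $\Gamma=F_i$. So \eqref{General} is non-zero for ample $\alpha$.

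It remains to identify the sign when $\Gamma=K_0$. By (M2) in length $1$, the only $J$-holomorphic stable map to $X$ of genus $c+1$ and type $\beta_{K_0}$ is $\iota(C)$. The argument of Lemma~\ref{Regular} applies to its normal bundle, and shows that it is regular with sign $(-1)^{h^0(N)}$. On the other hand,
\begin{equation}\label{Taubes}
\langle1\rangle^X_{c+1,K_0}=(-1)^{\chi(\cO_X)}
\end{equation}
by Taubes' formula \cite{Tau} for $X_0$ and the blow-up formula of \cite[\S5]{LP}. This proves Theorem~\ref{Catalan}.

\subsection{\bf Calculation of \eqref{HighEq}}
Let $c\ge2n-2$, $|\bn|=n-1$ and $g=c+1$. We first reduce the calculation to the product
$$
Y=X\times\prod_{n_j>0}X^{[n_j]}.
$$
Give its factors the types $\beta_{K_0}$ and $2n_jc\,\ell_{n_j}(E_j)$. The set
$$
O=U_0\times\prod_j\{\lambda_j>R-1\}^{[n_j]}
$$
is open in both $Y$ and $O_\bn\subset\Xn$.

Consider a holomorphic curve in $X^{[m]}$ of type $(eE_j,d)$ with $e>0$. Its moving part is supported on $E_j$, since $eE_j$ is the only effective divisor in its numerical class. The remaining part has $d\le0$. By Lemma~\ref{Classes}, $d\le e(m-1)$, with equality only if the curve lies in $E_j^{(m)}$.

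A holomorphic curve of type $\varepsilon_\bn$ in $\overline O_\bn$ is a sum of curves in the $\Hilb(\overline U_j)$. The only compact curve in $\overline U_j$ is $E_j$ for $j\ge1$, and equality must hold for each of these summands. So such a curve lies in $O$. Recall that $J_0$-curves are holomorphic. By (G1) and Lemma~\ref{Nbhd}(i), we may therefore choose $\cJ$ so close to $J_0$ that, for every structure in $\cJ$, the set $O$ contains
\begin{itemize}
\item all the curves of type $\varepsilon_\bn$ lying in $\overline O_\bn$, and
\item all the curves in $Y$ of the above types, for the product structure.
\end{itemize}

Apply Proposition~\ref{SmallN} to $\varepsilon_\bn$. The only admissible vector is $\bn$ itself, so all the $J''$-curves of this type lie in $O$. There $J''=J'$, and $J'$ is the product structure because it is $(2n+1)$-split. By (G3), the invariant in \eqref{HighEq} equals the corresponding invariant of $Y$.

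By Behrend's product formula \cite{Beh}, the Gromov-Witten class of $Y$ in $H^*(\overline M_g)$ is the product of those of its factors. The factor $X$ gives a zero-cycle of degree \eqref{Taubes}. For $X^{[m]}$ and the type $2mc\,\ell_m(E_j)$, the expected dimension is $3c=\dim\overline M_g$, so the class is a number $t_m$. Thus
\begin{equation}\label{Product}
\langle1\rangle^{\Xn}_{c+1,\varepsilon_\bn}=(-1)^{\chi(\cO_X)}\prod_{n_j>0}t_{n_j}.
\end{equation}

\begin{lemma}\label{tm}
$t_m=(-1)^{mc}$.
\end{lemma}
\begin{proof}
All the holomorphic curves concerned lie in $E_j^{(m)}=\Pee^m$, whose normal bundle is $\cO(-1)^{\oplus m}$. This bundle is negative, so the virtual class is that of $\Pee^m$ capped with the Euler class of its first direct image. We may therefore replace $X^{[m]}$ by the projective completion $P$ of this bundle, which is a toric Fano variety.

The toric divisors of $P$ have classes $x$ ($m+1$ times), $y-x$ ($m$ times) and $y$. The curves on which $y$ vanishes lie in $\Pee^m$. Keep only these classes, and let $q$ record their degree. By \cite{Giv}, the quantum cohomology ring is
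$$
\C[q][x,y]/(f_1,f_2),\qquad f_1=x^{m+1}-q(y-x)^m,\quad f_2=y(y-x)^m.
$$
This ring is graded with $\deg q=1$, and has a $\C[q]$-basis in degrees at most $2m$. Integration over $P$ and the Grothendieck residue of $(f_1,f_2)$ both have degree $-2m$, and both take the value $1$ on $x^my(y-x)^{m-1}$. So they coincide. Consequently the quantum Euler class $\sum\phi_i*\phi^i$, formed with dual bases, is the Jacobian $\mathsf J=\partial(f_1,f_2)/\partial(x,y)$. By the splitting axioms, $t_mq^{2mc}$ is the trace of multiplication by $\mathsf J^{g-1}$.

For $q\ne0$, the common zeros of $f_1$ and $f_2$ are the origin, where $\mathsf J=0$, and the simple point $((-1)^mq,0)$, where $\mathsf J=(-1)^mq^{2m}$. The trace is thus $(-1)^{mc}q^{2mc}$.
\end{proof}

Theorem~\ref{HighGenus} follows from \eqref{Product} and Lemma~\ref{tm}. Every indecomposable generator now has a non-zero invariant of the required genus, and Theorem~\ref{Main} is proved.

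\end{document}
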